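\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\M{\mathbb{M}}
\def\N{\mathcal{N}}
\def\F{\mathcal{F}}
\def\B{\mathcal{B}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Diverging fluctuations for interfering directed paths\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Nguyen--Spivak--Shklovskii model of an Anderson insulator, the amplitude $Z$ for tunnelling over a distance $n$ is a sum over directed paths of products of reciprocal site energies. Its terms have both signs, and in a magnetic field they are complex. We prove that the variance of $\log|Z|$ diverges, at least as fast as $(\log n)^{2-o(1)}$, in every dimension and direction and for every magnetic field. The bound holds for every layered network of polynomial width. The proof uses neither planarity nor monotonicity in the disorder. It shows that small fluctuations would allow one to locate an artificially deepened resonance more accurately than the cost of deepening it permits.
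\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the sample-to-sample fluctuations of tunnelling through a disordered insulator. To lowest order in the hopping, the Green function of the Anderson model is a sum $Z$ over the shortest paths between two sites. Each path contributes the product of the reciprocal site energies along it. This is the model of Nguyen, Spivak and Shklovskii \cite{NSS}, also called the forward scattering approximation. The site energies lie on both sides of the energy of the particle, so the paths interfere.

Our main result is that the variance of $\log|Z|$ diverges with the distance $n$, in every dimension. The bound is $(\log n)^{2-o(1)}$. It applies to box, Gaussian and Cauchy disorder, and to arbitrary hopping amplitudes.

Divergence has long been expected. Medina, Kardar, Shapir and Wang \cite{MKSW} argued that in the plane $\log|Z|$ fluctuates like the free energy of a directed polymer, on the scale $n^{1/3}$. Simulations indicate power laws in two, three and more dimensions \cite{SPO,PSO,PRS}. Rigorous results are available for the free energy of complex-weight polymers on trees \cite{DES,MM}. There are also fluctuation bounds for Green functions on strips, which deteriorate as the width grows \cite{Sch,BGV}. For the lattice model considered here we know of no earlier proof that the variance diverges, even in the plane.

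For planar polymers with general \emph{positive} weights, the variance is known to be at least of order $\log n$ \cite{Piza,BC}, as in first-passage percolation \cite{NP}. Those arguments use the monotonicity of $Z$ in each weight, and they are confined to the plane. In high dimension, positive polymers with weak disorder have bounded fluctuations \cite{Com}, so some feature of the weights must be used.

The feature used here is resonance: a site energy lies within $1/R$ of the energy of the particle with probability of order $1/R$. (Rare resonances play a related role on trees in \cite{AW}.) Deepening a resonance on the dominant route by a factor $R$ therefore costs a factor $R$ in probability. If $\log|Z|$ were concentrated, this change would produce an upward step in a certain sequence of conditional log-probabilities, whose range is only $O(\log n)$. A one-dimensional field of small range is rigid, in that its height can be recovered from long averages. This mechanism is used for charge fluctuations in \cite{AGL,AJJ}, and the problem of hiding a step also arises in private counting \cite{DNPR}. We prove a quantitative form of this rigidity and iterate it, until the step is located too accurately for its cost.

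Interference causes a separate difficulty, since there need not be a dominant route. We recover one from the resonances which are already present, using a pigeonhole argument over scales of the kind familiar from local entropy averages \cite{HS}.

The paper is organized as follows. Section~\ref{sec:model} defines the model. Section~\ref{sec:results} states the main result, Theorem~\ref{thm:main}, and the two statements on which it rests, Theorems~\ref{thm:adm} and~\ref{thm:nodet}. Section~\ref{sec:layer} collects estimates for a single layer, and Section~\ref{sec:cond} derives the main result from the two auxiliary theorems. The deterministic problem of locating a step is treated in Section~\ref{sec:step}. The auxiliary theorems are proved in Sections~\ref{sec:amp} and~\ref{sec:bottle}. Section~\ref{sec:disc} lists what remains open.

\section{Sums over directed paths}\label{sec:model}

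\subsection{The forward scattering amplitude}

Let $(V_v)_{v\in\mathbb Z^d}$ be i.i.d.\ site energies, measured from the energy of the particle. We assume that they have a density $\rho$ with
\begin{equation}\label{eq:rho}
\rho(0)>0,\qquad |\rho(x)-\rho(0)|\le C|x|,\qquad \rho(x)\le \frac{C}{1+x^2}\qquad(x\in\mathbb R).
\end{equation}
This holds for every Gaussian or Cauchy law, and for the uniform law on an interval with $0$ in its interior. No symmetry is assumed. Put $w_v=1/V_v$. For $x\in\mathbb Z^d$ and $n=|x|_1+1$, let
\begin{equation}\label{eq:NSS}
Z_x=\sum_{0=v_1,\,v_2,\dots,\,v_n=x}\ \prod_{t=1}^{n-1}\mathsf t(v_t,v_{t+1})\prod_{t=1}^n w_{v_t}.
\end{equation}
The sum is over nearest-neighbour paths. The hopping amplitudes $\mathsf t(u,v)$ are arbitrary nonzero complex numbers, whose phases describe a magnetic field.

\subsection{Layered networks}

A \emph{network} of length $n$ consists of disjoint sets $S_1,\dots,S_n$, called layers, and matrices $a_t:S_t\times S_{t+1}\to\mathbb C$. We always assume
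\[
|S_t|\le M:=n^d .
\]
The sites carry i.i.d.\ weights $w_v=1/V_v$ as above, and
\begin{equation}\label{eq:Z}
Z=\sum_{v_1\in S_1,\dots,v_n\in S_n}\ \prod_{t=1}^{n-1}a_t(v_t,v_{t+1})\prod_{t=1}^n w_{v_t}.
\end{equation}
We assume that some path has a nonzero coefficient, and we delete the sites which lie on no such path. The amplitude \eqref{eq:NSS} is a special case.

Write $Z[v,u,\dots]$ for the part of \eqref{eq:Z} coming from the paths through all the listed sites. Then $Z$ and each $Z[v]$ are nonzero polynomials in the weights, so they are almost surely nonzero. For $v\in S_t$ put
\[
X_v=Z[v]/w_v,\qquad \N_t=\sum_{v\in S_t}|X_v| .
\]
These quantities do not depend on the weights in $S_t$, and $Z=\sum_{v\in S_t}X_vw_v$.

\section{Statement of the main results}\label{sec:results}

\subsection{Divergence of the fluctuations}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:rho} and let $0<\eps<1$. There is $n_0=n_0(\eps,d,\rho)$ such that for every network of length $n\ge n_0$ and every $m\in\mathbb R$,
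\[
\P\Big(\big|\log|Z|-m\big|\ge(\log n)^{1-\eps}\Big)\ \ge\ (\log n)^{-\eps}.
\]
\end{theorem}

Since $\eps$ is arbitrary, we obtain at once:

\begin{corollary}[Divergence of the variance]
In every dimension, uniformly in the hopping amplitudes,
\[
\Var\log|Z_x|\ \ge\ (\log|x|)^{2-o(1)}\qquad\text{as }|x|\to\infty .
\]
More generally, $\inf_m\E\big|\log|Z_x|-m\big|^p\ge(\log|x|)^{p-o(1)}$ for each $p>0$.
\end{corollary}

By conditioning, the same bounds hold for random hopping amplitudes independent of the site energies.

\subsection{Deepening a resonance}

From now on $\eps$ is fixed and $n$ is large. Constants $c,C$, and the meaning of ``large'', depend only on $\eps,d,\rho$. Set
\[
\eta=\frac{\eps}{100},\qquad A=\eta\log\log n,\qquad K=\lceil\log n\rceil,\qquad R=\exp\big(10(\log n)^{1-\eps}\big).
\]
Thus $\log R=10e^{-100A}\log n$, and $R$ exceeds every fixed power of $\log n$.

To avoid near-ties, give each site an independent mark $\zeta_v$, uniform on $[1,2]$. A configuration $\omega$ consists of the weights and the marks. For a layer $T$, choose a \emph{root} $b\in S_T$ with probability $\pi(\omega,b)$, where
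\[
\pi(\omega,b)=|X_b|/\N_T,\qquad \mu_T(d\omega,b)=\P(d\omega)\,\pi(\omega,b).
\]
The $\omega$-marginal of $\mu_T$ is $\P$. For $v\in S_k$ and $u\in S_j$ put
\[
\iota_j(u)=\frac{Z[u,b]}{Z[b]},\qquad \iota_{kj}(v,u)=\frac{Z[v,u,b]}{Z[b]} .
\]
These complex arrays sum to one and do not depend on $w_b$. The marginals of $\iota_{kj}$ are $\iota_k$ and $\iota_j$. The \emph{leading site} $\gamma_j=\gamma_j(\omega,b)$ is the maximizer of $\zeta_u|\iota_j(u)|$ over $u\in S_j$. Ties are always broken by a fixed order. Note that $\gamma_T=b$.

Let $\tau_v\omega$ be the configuration in which $w_v$ is multiplied by $R$. For a triple $(\omega,b,k)$ with $k\ne T$ we write
\[
\omega'=\tau_{\gamma_k}\omega .
\]
A layer $j\ne k$ is \emph{good} for this triple if $\gamma_j(\omega',b)=\gamma_j(\omega,b)$, and if $\gamma_k$ is the unique maximizer of $v\mapsto\zeta_v|\iota_{kj}(v,\gamma_j)|$.

A \emph{frame} consists of a layer $T$, an integer $J$, and an interval $I_0\subset\{1,\dots,n\}$ whose length is divisible by $K^J$. We split $I_0$ into $K$ equal subintervals, its children, and repeat. The interval of generation $l$ containing $k$ is denoted by $I_l(k)$. Let $\M$ be the law of $(\omega,b,k)$ when $(\omega,b)$ has law $\mu_T$ and $k$ is independent and uniform in $I_0$.

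\begin{definition}
A triple $(\omega,b,k)$ with $k\neq T$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
|w_{\gamma_k}|\ge e^{-A},\qquad |X_b(\omega')|\ge e^{-A}R\,|X_b(\omega)|,\qquad \pi(\omega',b)\ge e^{-A}\pi(\omega,b),
\end{equation}
and if, for each $0\le l\le J$, all but a fraction $(\log n)^{-4}$ of the layers in $I_l(k)$ are good.
\end{definition}

The first auxiliary theorem says that admissible triples are not too rare.

\begin{theorem}[Abundance]\label{thm:adm}
There is $c_0>0$ such that, for large $n$, every network has a frame with $J\ge c_0\log n/\log K$ in which the admissible triples have $\M$-measure at least $3e^{-A}$.
\end{theorem}

The second says that no probability measure can strongly favour the deepened configurations.

\begin{theorem}[No detection]\label{thm:nodet}
Fix $c_0>0$, let $n$ be large, and consider a frame with $J\ge c_0\log n/\log K$. Suppose $0\le q(\omega,b)\le n\,\pi(\omega,b)$ and $\E\sum_bq(\omega,b)\le1$. Then the admissible triples with
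\[
q(\omega',b)\ge e^{40A}\pi(\omega,b)
\]
have $\M$-measure less than $2e^{-A}$.
\end{theorem}

\section{Basic estimates for a single layer}\label{sec:layer}

By \eqref{eq:rho}, the density $\rho(1/x)/x^2$ of $w$ is at most $C/(1+x^2)$, and it is at least $c/x^2$ for $|x|\ge x_0$, with some constant $x_0$. The truncated means are bounded:
\begin{equation}\label{eq:trunc}
\big|\E[w;\,|w|\le y]\big|=\Big|\int_{1/y}^\infty\frac{\rho(x)-\rho(-x)}{x}\,dx\Big|\le C .
\end{equation}
For $0<|\xi|\le1$ and a suitable $\vartheta$, we have $1-|\E e^{i\xi w}|=\E[1-\cos(\xi w-\vartheta)]$. Restricting the expectation to the full period $x_0\le|\xi|w\le x_0+2\pi$ gives
\begin{equation}\label{eq:char}
|\E e^{i\xi w}|\le e^{-c|\xi|}\qquad(|\xi|\le1).
\end{equation}

\begin{lemma}\label{lem:layer}
Let $(c_v)$ be at most $M$ deterministic complex vectors. Put $\Sigma=\sum_v\|c_v\|_1>0$ and $Y=\sum_vc_vw_v$. For all $h>0$ below a small constant:
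\begin{enumerate}
\item[(a)] $\P(\|Y\|_1\le h\Sigma)\le Ch^{1/2}$.
\item[(b)] $\P(\max_v\|c_vw_v\|_1\ge\Sigma/h)\le Ch$, and $\P(\sum_v\|c_vw_v\|_1\ge\Sigma/h)\le Ch\log(M/h)$.
\item[(c)] If the $c_v$ are scalars, then $\E\big[|Y|;\ \max_v|c_vw_v|\le h|Y|\big]\le Ch^{1/5}\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $\Sigma=1$.

(a) First let the $c_v$ be real scalars. If some $|c_v|\ge\sqrt h$, the claim follows from the bounded density of $w_v$. Otherwise use Esseen's inequality \cite{Pet},
\[
\P(|Y|\le s)\le Cs\int_{|\xi|\le1/s}|\E e^{i\xi Y}|\,d\xi ,
\]
with $s=\sqrt h$. By \eqref{eq:char} the integrand is at most $e^{-c|\xi|}$. For complex scalars, pass to the real or the imaginary part. For vectors, let $\Sigma_i=\sum_v|c_v(i)|$. By the scalar case and Markov's inequality, with probability at least $1-C\sqrt h$ the coordinates with $|Y_i|\le2h\Sigma_i$ carry less than half of $\sum_i\Sigma_i=1$. In that case $\|Y\|_1>h$.

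(b) The first claim is a union bound. For the second, the terms of norm below $1/h$ have total expectation at most $C\sum_v\|c_v\|_1\log\big(1/(h\|c_v\|_1)\big)\le C\log(M/h)$.

(c) We use Bennett's inequality \cite{Ben} in the following form. A sum of independent centred real variables, bounded by $y$ and of total variance $\sigma^2$, exceeds $x$ in modulus with probability at most $2(e\sigma^2/xy)^{x/y}$.

Let $s\ge h^{-1/5}$. If $s\le|Y|<2s$ and $\max_v|c_vw_v|\le h|Y|$, then $Y$ equals the sum of its terms of modulus at most $2hs$. This truncated sum has bounded mean, by \eqref{eq:trunc}, and variance at most $Chs$. Apply Bennett's inequality to its real and imaginary parts, with $x=s/2$ and $y=4hs$. The event then has probability at most $4(C/s)^{1/(8h)}\le C/s^2$. Summing over dyadic $s$, the range $|Y|\ge h^{-1/5}$ contributes at most $Ch^{1/5}$.

In the remaining range we have $\max_v|c_vw_v|\le h^{4/5}$, and it suffices to bound the probability of this by $Ch^{2/5}$. If some $|c_v|\ge h^{2/5}$, use the bounded density. Otherwise
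\[
\P\big(\max_v|c_vw_v|\le h^{2/5}\big)\le\prod_v\big(1-c|c_v|h^{-2/5}\big)\le\exp(-ch^{-2/5}).\qedhere
\]
\end{proof}

The next lemma bounds the cost of deepening a resonance.

\begin{lemma}[Cost]\label{lem:cost}
Let $c_v(\omega)\ge0$, $v\in S_k$, be functions which do not depend on the weights in $S_k$. Let $\hat v$ be the maximizer of $c_v|w_v|$. Then for every $\Phi\ge0$,
\[
\E\big[\Phi(\tau_{\hat v}\omega);\ |w_{\hat v}|\ge e^{-A}\big]\le CR\ \E\Phi .
\]
\end{lemma}

\begin{proof}
We have $\hat v(\tau_{\hat v}\omega)=\hat v(\omega)$. On $\{\hat v=v\}$ substitute $V_v=RV_v'$. Since $|V_v'|\le e^A/R$ is small, $\rho(V_v)\,dV_v\le CR\,\rho(V_v')\,dV_v'$. So this event contributes at most $CR\,\E[\Phi;\ \hat v=v]$. Now sum over $v$.
\end{proof}

\section{Conditional proof of Theorem~\ref{thm:main}}\label{sec:cond}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorems~\ref{thm:adm} and~\ref{thm:nodet}]
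Suppose the conclusion fails. Then $R^{-1/10}\le e^{-m}|Z|\le R^{1/10}$ outside an event of probability $e^{-100A}$. Take the frame of Theorem~\ref{thm:adm}. Apply Lemma~\ref{lem:layer}(a),(b) to $Z=\sum_{b\in S_T}X_bw_b$ with $h=R^{-1/10}$. It follows that
\begin{equation}\label{eq:Nrange}
R^{-1/5}\le e^{-m}\N_T\le R^{1/5}
\end{equation}
outside an event of probability $2e^{-100A}$. Hence the function
\[
q(\omega,b)=\tfrac12\,\pi(\omega,b)\Big(1+e^{50A}\,\1\{\N_T(\omega)>e^mR^{1/5}\}\Big)
\]
satisfies the hypotheses of Theorem~\ref{thm:nodet}.

The admissible triples for which $\omega$ satisfies \eqref{eq:Nrange} have measure at least $2e^{-A}$. Consider one of them. If $\N_T(\omega')>e^mR^{1/5}$, the last inequality in \eqref{eq:adm} gives $q(\omega',b)\ge\frac12e^{49A}\pi(\omega,b)$. Otherwise $\N_T(\omega')\le R^{2/5}\N_T(\omega)$, and the middle inequality gives $q(\omega',b)\ge\frac12e^{-A}R^{3/5}\pi(\omega,b)$. In both cases $q(\omega',b)\ge e^{40A}\pi(\omega,b)$. This contradicts Theorem~\ref{thm:nodet}.
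\end{proof}

\section{Locating a step in a bounded sequence}\label{sec:step}

The core of Theorem~\ref{thm:nodet} is a statement about real sequences, in which the network plays no part. Fix a frame with $J\ge c_0\log n/\log K$, and set
\[
G=\lceil\sqrt A\,\rceil,\quad J'=\lfloor J/G\rfloor,\quad H=\lfloor e^A\rfloor,\quad L=\sum_{i=1}^H\frac1i,\quad \kappa=\frac{A}{\log(2nM^2)} .
\]
For large $n$ we have $A\le L\le A+1$ and $\log K\le 2A/\eta$. Therefore
\begin{equation}\label{eq:params}
e^{-A}\log n\le J'\le K,\qquad \kappa\log R\le e^{-99A},\qquad \kappa LJ'\ge c\sqrt A .
\end{equation}

Fix an interval $I$ of generation $l_0\le J-J'$. In this section and the next, $l$ ranges over the $J'$ \emph{levels} $l_0\le l<l_0+J'$. For $g\in\mathbb R^I$ and $I'\subset I$ define
\[
[g]_{I'}=\log\avg_{j\in I'}e^{g_j},
\]
where $\avg$ is the arithmetic mean. For $k\in I$ and $1\le|i|\le H$, let $I_{l,i}$ be the child of $I_l(k)$ which lies $i$ places to the right of $I_{l+1}(k)$, if there is one. For numbers $e_{l,i}$ indexed by these intervals put
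\[
\langle e\rangle=\frac1{2J'L}\sum_{l,i}\frac{e_{l,i}}{|i|} .
\]
The weights in this sum total at most one.

\begin{definition}
A sequence $g'$ \emph{differs from $g$ by a $B$-step at $k$} if $\xi(I')=[g']_{I'}-[g]_{I'}$ satisfies:
\begin{enumerate}
\item[(S1)] $|\xi(I')|\le3\kappa\log R$ for every level $l$ and every child $I'$ of $I_l(k)$.
\item[(S2)] There are $e_{l,i}\ge0$ with $\langle e\rangle\le4A$ such that $\xi(I_{l,i})\le\kappa e_{l,i}$ for $i<0$, and $\xi(I_{l,i})\ge\kappa(B-e_{l,i})$ for $i>0$.
\end{enumerate}
\end{definition}

\begin{lemma}[Step detection]\label{lem:step}
Let $40A\le B\le\log n$ and $\theta=(B/A)^\eta$. There are continuous functions $\Psi_k:\mathbb R^I\to[0,n]$, $k\in I$, with the following properties.
\begin{enumerate}
\item $\Psi_k$ depends on $k$ only through $I_{l_0+J'}(k)$, and $\avg_{k\in I}\Psi_k(g)=1$ for every $g$.
\item Suppose $\max g-\min g\le A$. Then for all but a fraction $3e^{-2A}$ of the $k\in I$, every $g'$ which differs from $g$ by a $B$-step at $k$ has $\Psi_k(g')\ge e^{2\theta B}$.
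\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} Note that $1\le\theta\le e^A$. Let $\beta=1/(4\theta L)$, and write $\bar t$ for $t$ clipped to $[-\beta,\beta]$. Number the children of $I_l(k)$ from left to right by $\sigma=0,\dots,K-1$, read modulo $K$. Let $\sigma_l$ be the number of $I_{l+1}(k)$. Put
\[
t_\sigma=[g]_{\text{child }\sigma}-[g]_{I_l(k)},\qquad
s_l=\theta\sum_{i=1}^H\frac{\bar t_{\sigma_l+i}-\bar t_{\sigma_l-i}}{i},\qquad
\Psi_k(g)=\prod_l(1+s_l).
\]
Then $|s_l|\le\frac12$, so $0\le\Psi_k\le(3/2)^{J}\le n$. Let $k$ be uniform in $I$, and write $\mathrm E_l$ for the expectation given $I_l(k)$. By cyclic symmetry $\mathrm E_l\,s_l=0$. This proves the first property.

\emph{The unperturbed sequence.} Let $\Delta_l=\avg_\sigma(e^{t_\sigma/2}-1)^2$. Since $\avg_\sigma e^{t_\sigma}=1$, we have $\mathrm E_l\,e^{t_{\sigma_l}/2}=1-\Delta_l/2\le e^{-\Delta_l/2}$. The sum $\sum_lt_{\sigma_l}$ telescopes and is at least $-A$. Hence $\exp(\frac12\sum_l\Delta_l)$ has mean at most $e^{A/2}$. So $\sum_l\Delta_l$ has mean at most $A$, and it exceeds $5A$ with probability at most $e^{-2A}$.

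The sums $\sum_{i\le H}\sin(i\phi)/i$ are bounded uniformly in $H$ and $\phi$. By Parseval's identity on $\mathbb Z/K\mathbb Z$,
\[
\mathrm E_l\,s_l^2\le C\theta^2\avg_\sigma\bar t_\sigma^{\,2}\le C\theta^2\Delta_l .
\]
Since $(1+s)^{-1}\le1-s+2s^2$ for $|s|\le\frac12$, the variable $\Psi_k(g)^{-1}\exp(-C\theta^2\sum_l\Delta_l)$ has mean at most one. Thus, outside probability $2e^{-2A}$,
\begin{equation}\label{eq:Psi0}
\log\Psi_k(g)\ge-C\theta^2A\ge-C\theta B .
\end{equation}

Call the level $l$ \emph{regular} if $H\le\sigma_l<K-H$ and $|t_{\sigma_l+i}|\le\beta/2$ for $1\le|i|\le H$. Given $I_l(k)$, this fails with probability at most $2H/K+CH\Delta_l/\beta^2$. The expected number of irregular levels is therefore at most $2H+CHA/\beta^2\le e^{4A}$. Outside probability $e^{-2A}$ there are at most $e^{6A}$ of them.

\emph{The effect of the step.} Fix $k$ outside these exceptional sets, and let primes refer to $g'$. By (S1) and \eqref{eq:params}, $|t_\sigma'-t_\sigma|\le6\kappa\log R\le\beta/2$. Also
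\[
\log(1+s_l')-\log(1+s_l)=c_l(s_l'-s_l)\qquad\text{with }c_l\in[\tfrac23,2].
\]
An irregular level thus lowers $\log\Psi_k$ by at most $24\theta\kappa L\log R$. Since $e^{6A}\log R=o(J')$, all irregular levels together lower it by at most $\theta\kappa LJ'$.

At a regular level no term is clipped and no index wraps around. So (S2) gives
\[
s_l'-s_l=\theta\sum_{i=1}^H\frac{\xi(I_{l,i})-\xi(I_{l,-i})}{i}\ \ge\ \theta\kappa\Big(LB-\sum_{1\le|i|\le H}\frac{e_{l,i}}{|i|}\Big).
\]
Summing over the levels and using $4\langle e\rangle\le16A\le\frac25B$, we get
\[
\log\frac{\Psi_k(g')}{\Psi_k(g)}\ \ge\ \theta\kappa L\Big(\tfrac23B(J'-e^{6A})-4J'\langle e\rangle-J'\Big)\ \ge\ \tfrac15\,\kappa LJ'\,\theta B .
\]
By \eqref{eq:params}, $\kappa LJ'\to\infty$. Together with \eqref{eq:Psi0} this proves the second property.
\end{proof}

\section{Amplification: proof of Theorem~\ref{thm:nodet}}\label{sec:amp}

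A \emph{detector of generation $l_0$ and strength $B$} on a set $F$ of admissible triples is a family of functions $0\le q_I\le n\pi$, indexed by the intervals $I$ of generation $l_0$, with two properties:
\begin{itemize}
\item The masses $\alpha_I=\E\sum_bq_I(\omega,b)$ have average at most one over $I$.
\item On $F$ we have $q_{I_{l_0}(k)}(\omega',b)\ge e^B\pi(\omega,b)$.
\end{itemize}
A detector cannot be very strong. For fixed $b$ and $k\neq T$, Lemma~\ref{lem:cost} applies with $\hat v=\gamma_k$ and gives
\begin{equation}\label{eq:ceiling}
e^B\,\M(F)\le\avg_k\sum_b\E\big[q_{I_{l_0}(k)}(\omega',b);\,F\big]\le CR .
\end{equation}
On the other hand, every detector can be improved.

\begin{lemma}[Amplification]\label{lem:amp}
Suppose there is a detector of generation $l_0\le J-J'$ and strength $B\ge40A$ on $F$, where $\M(F)\ge e^{-A}$. Then there is a detector of generation $l_0+J'$ and strength $B(B/A)^\eta$ on a set $F'\subset F$ with $\M(F')\ge\M(F)-8e^{-2A}$.
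\end{lemma}

\begin{proof}
By \eqref{eq:ceiling}, $e^B\le CRe^A$. In particular $B\le2\log R\le\log n$.

\emph{The two sequences.} Let $\F_j$ be generated by the weights and marks in layers $1,\dots,j$. Conditional expectations given $\F_j$ are understood as integrals over the later layers. The \emph{label} $y_j(\omega,b)=(b,\gamma_j)$ takes at most $M^2$ values. For $I$ of generation $l_0$ and $j\in I$, define
\begin{align*}
p_j(\omega,y)&=M^{-2}+\E\Big[\sum_b\pi\,\1\{y_j=y\}\ \Big|\ \F_j\Big],\\
\tilde p_j(\omega,y)&=p_j(\omega,y)+\E\Big[\sum_bq_I\,\1\{y_j=y\}\ \Big|\ \F_j\Big].
\end{align*}
Both lie in $[M^{-2},2n]$. Moreover $\E\sum_yp_j\le2$ and $\E\sum_y\tilde p_j\le2+\alpha_I$. Put
\[
g_j(\omega,b)=\kappa\log p_j(\omega,y_j),\qquad \tilde g_j(\omega,b)=\kappa\log\tilde p_j(\omega,y_j).
\]
These sequences take values in a fixed interval of length $A$. With $\Psi_k$ from Lemma~\ref{lem:step}, we attach to the interval $I_{l_0+J'}(k)\subset I$ the function
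\begin{equation}\label{eq:newq}
\pi(\omega,b)\,\Psi_k\big(\tilde g(\omega,b)\big).
\end{equation}
These functions are at most $n\pi$, and their masses average to one. We will show that, on most of $F$, the sequence $g'=\tilde g(\omega',b)$ differs from $g=g(\omega,b)$ by a $B$-step at $k$.

\emph{Estimates at one layer.} Fix $k,j\in I$. If $j$ is good for $(\omega,b,k)$, then $y_j(\omega',b)=y_j(\omega,b)$. Hence
\[
g_j'=g_j+\kappa\log r_j,\qquad\text{where}\quad r_j=\frac{\tilde p_j(\omega',y_j)}{p_j(\omega,y_j)} .
\]
Let $D$ be the set of $(\omega,b)$ for which $(\omega,b,k)\in F$ and $j$ is good.

Suppose $j<k$. Then $\tilde p_j$ does not depend on layer $k$, so $r_j\ge1$. The conditional probability under $\mu_T$ of $\{y_j=y\}$ given $\F_j$ is at most $p_j(\omega,y)$. Therefore
\begin{equation}\label{eq:left}
\int_Dr_j\,d\mu_T\le\E\sum_y\tilde p_j\le2+\alpha_I .
\end{equation}

Suppose $j>k$. Let $Z^{(j)}$ be the path sum of the network truncated after layer $j$. For $y=(b,u)$, let $\hat v(\omega,y)\in S_k$ maximize $\zeta_v|Z^{(j)}[v,u,b]|$, where $b$ is omitted if $T>j$. This site is $\F_j$-measurable. The vector $Z[\,\cdot\,,u,b]$ is a multiple of $Z^{(j)}[\,\cdot\,,u,b]$. By the definition of a good layer, $\hat v(\omega,y_j)=\gamma_k$ on $D$.

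Thus, once layers $1,\dots,j$ and the label $y$ are given, the same site is deepened in every continuation belonging to $D$. Each such continuation keeps its label and satisfies $q_I(\omega',b)\ge e^B\pi(\omega,b)$. Integrating over these continuations gives
\[
\tilde p_j(\tau_{\hat v}\omega,y)\ge e^Bp_j^*(\omega,y),\qquad\text{where}\quad p_j^*(\omega,y)=\E\Big[\sum_b\pi\,\1_D\,\1\{y_j=y\}\ \Big|\ \F_j\Big].
\]
Consequently
\begin{equation}\label{eq:right}
\int_D\frac{e^B}{r_j}\,d\mu_T=\E\sum_y\frac{e^Bp_j^*(\omega,y)\,p_j(\omega,y)}{\tilde p_j(\tau_{\hat v}\omega,y)}\le2 .
\end{equation}
In the other direction, $p_j^*\le p_j$ and Lemma~\ref{lem:cost} give
\begin{equation}\label{eq:rightup}
\int_Dr_j\,d\mu_T\le\sum_y\E\big[\tilde p_j(\tau_{\hat v}\omega,y);\ |w_{\hat v}|\ge e^{-A}\big]\le CR(2+\alpha_I).
\end{equation}

When $j$ is not good, we define $r_j=1$ for $j\le k$ and $r_j=e^B$ for $j>k$. For all $j$, put $U_j=r_j$ if $j\le k$ and $U_j=e^B/r_j$ if $j>k$. Let $F_k$ be the section of $F$ at $k$. Then \eqref{eq:left}--\eqref{eq:rightup} yield
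\begin{equation}\label{eq:moments}
\int_{F_k}U_j\,d\mu_T\le3+\alpha_I,\qquad \int_{F_k}(r_j+r_j^{-1})\,d\mu_T\le CRe^A(1+\alpha_I).
\end{equation}

\emph{Verification of the step.} Let $(\omega,b,k)\in F$, and let $I'$ be a child of some $I_l(k)$. By admissibility, $g'$ and $g+\kappa\log r$ differ on at most a fraction $K(\log n)^{-4}$ of $I'$. Both take values in one interval of length $2A$. So their values of $[\,\cdot\,]_{I'}$ differ by at most $e^{2A}K(\log n)^{-4}\le\kappa$.

Let $\nu$ be the probability on $I'$ proportional to $e^{g_j}$. It is at most $e^A$ times the uniform one. We have $[g+\kappa\log r]_{I'}-[g]_{I'}=\log\nu(r^\kappa)$, and Jensen's inequality gives $\nu(r^{-1})^{-\kappa}\le\nu(r^\kappa)\le\nu(r)^\kappa$. Hence
\begin{equation}\label{eq:xi}
-\kappa\big(A+1+\log\avg_{I'}r^{-1}\big)\ \le\ \xi(I')\ \le\ \kappa\big(A+1+\log\avg_{I'}r\big).
\end{equation}

We remove three sets from $F$.
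\begin{enumerate}
\item Remove the triples with $\avg_{I'}(r+r^{-1})>R^2$ for one of the $J'K$ children $I'$. By \eqref{eq:moments} these have measure at most $CJ'Ke^A/R\le e^{-2A}$. For the remaining triples, \eqref{eq:xi} gives (S1).
\item Put $u_{l,i}=\avg_{I_{l,i}}U$, and remove the triples with $\langle u\rangle>e^{2A}$. By \eqref{eq:moments} these have measure at most $4e^{-2A}$. For the remaining triples, \eqref{eq:xi} gives (S2) with $e_{l,i}=A+1+\log(1+u_{l,i})$. Indeed, by concavity $\langle e\rangle\le A+1+\log(1+\langle u\rangle)\le4A$.
\item Remove the triples for which $k$ is exceptional for $g(\omega,b)$ in Lemma~\ref{lem:step}. Since $g$ does not depend on $k$, these have measure at most $3e^{-2A}$.
\end{enumerate}
On the remaining set $F'$, the value of \eqref{eq:newq} at $(\omega',b)$ is at least $e^{2\theta B-A}\pi(\omega,b)\ge e^{\theta B}\pi(\omega,b)$. Here we used Lemma~\ref{lem:step} and \eqref{eq:adm}.
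\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nodet}]
If the theorem fails, then $q$ is a detector of generation $0$ and strength $40A$ on a set of measure at least $2e^{-A}$. Since $GJ'\le J$ and $8Ge^{-2A}\le e^{-A}$, we may apply Lemma~\ref{lem:amp} $G$ times. This gives a detector on a set of measure at least $e^{-A}$, whose strength $B$ satisfies
\[
\log(B/A)=(1+\eta)^G\log40\ \ge\ A/\eta=\log\log n .
\]
Thus $B\ge\log n$, which contradicts \eqref{eq:ceiling}.
\end{proof}

\section{Bottlenecks: proof of Theorem~\ref{thm:adm}}\label{sec:bottle}

In this section
\[
\delta=(\log n)^{-10},\qquad \Gamma=\delta^{-20},\qquad \Lambda=\Gamma^{11}.
\]
Given $(\omega,b)$, call two layers $k\ne j$ \emph{decoupled} if $\iota_{kj}$ is within $3\Gamma^{-10}$ of a matrix of rank at most one, in the entrywise $\ell^1$ norm. We first find many decoupled pairs, and then show that most of them are good.

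\subsection{Decoupling through bottlenecks}

For a set $\mathcal T$ of layers let $\|Z\|_{\mathcal T}=\sum|Z[(v_t)_{t\in\mathcal T}]|$, where the sum is over one site in each of these layers. Let $t\notin\mathcal T$, and condition on the weights outside $S_t$. In the notation of Lemma~\ref{lem:layer}, $\|Z\|_{\mathcal T}$ and $\|Z\|_{\mathcal T\cup\{t\}}$ then have the forms $\|Y\|_1$ and $\sum_v\|c_vw_v\|_1$. Taking $h=\Gamma^{-1/5}$, we see that the second is at most $\Gamma^{2/5}$ times the first, outside probability $C\delta^2$. Similarly $\|Z\|_{\{s\}}\le\Gamma^{1/5}\N_s$ outside probability $C\delta^2$. Hence, for any layers $s,k,j$, not necessarily distinct,
\begin{equation}\label{eq:three}
\P\big(\|Z\|_{\{s,k,j\}}>\Gamma\N_s\big)\le C\delta^2 .
\end{equation}

For $z\in S_s$, let $\Res_z(k,j)$ be the part of the sum $\|Z\|_{\{s,k,j\}}$ in which the site of layer $s$ is not $z$. Say that $z$ \emph{spoils} $(k,j)$ if $\Res_z(k,j)>\Gamma\N_s$. This event does not depend on $w_z$, and by \eqref{eq:three},
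\begin{equation}\label{eq:spoil}
\mu_s\big\{(\omega,z):z\text{ spoils }(k,j)\big\}\le C\delta^2 .
\end{equation}

Call $z\in S_s$ a \emph{bottleneck} if $|Z[z]|\ge\Lambda\N_s$, that is, if $|V_z|\le|X_z|/(\Lambda\N_s)$. Integrating over $V_z$ shows that, for every $\Phi(\omega,z)\ge0$ which does not depend on $w_z$,
\begin{equation}\label{eq:palm}
c\int\Phi\,d\mu_s\ \le\ \Lambda\,\E\sum_{z\in S_s}\1\{z\text{ is a bottleneck}\}\,\Phi(\omega,z)\ \le\ C\int\Phi\,d\mu_s .
\end{equation}
Thus the root may be treated as a typical bottleneck.

\begin{lemma}\label{lem:rankone}
Suppose that $b$ and $z$ are bottlenecks, that neither spoils $(k,j)$, and that the layer of $z$ lies strictly between $k$ and $j$. Then $k$ and $j$ are decoupled for the root $b$.
\end{lemma}

\begin{proof}
Summing over $v\in S_k$ and $u\in S_j$, we have
\[
\sum_{v,u}\big|Z[v,u]-Z[v,u,z]\big|\le\Res_z(k,j)\le\Gamma^{-10}|Z[z]|,
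\]
and the same holds for $b$. Hence
\[
\sum_{v,u}\big|Z[v,u,b]-Z[v,u,z]\big|\le\Gamma^{-10}\big(|Z[b]|+|Z[z]|\big).
\]
The left side is at least $|Z[b]-Z[z]|$, so $|Z[z]|\le2|Z[b]|$. The matrix $Z[v,u,z]$ has rank at most one, because the paths factor at $z$. Now divide by $|Z[b]|$.
\end{proof}

\begin{proposition}\label{prop:dec}
There are a frame with $J\ge c_0\log n/\log K$ and a set of triples of $\M$-measure at least $e^{-A/100}$ with the following property. For each $0\le l\le J$, all but a fraction $\frac12(\log n)^{-4}$ of the layers in $I_l(k)$ are decoupled from $k$.
\end{proposition}

\begin{proof}
Fix an integer $\lambda=\lambda(\eps)$ with $\Lambda^{1/\lambda}\le e^{A/200}$. Let $J$ be maximal such that $Q=K^{J+11}$ satisfies $Q^\lambda\le n$. Then $J\ge c_0\log n/\log K$ with $c_0=1/(2\lambda)$.

For $0\le i\le\lambda$, divide $\{1,\dots,Q^\lambda\}$ into consecutive \emph{windows of order $i$}, of length $Q^i$. In a window of order $i\ge1$, the intervals $I_l(\cdot)$ are defined for $l\le J+11$. Call those of generation $J+10$ \emph{blocks} and those of generation $J+11$ \emph{cells}. The cells are the windows of order $i-1$.

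\emph{Clean bottlenecks.} Call $z\in S_s$ \emph{clean} if, for every order $i\ge1$ and every $l\le J$, it spoils at most a fraction $\delta$ of the pairs in $I_{J+10}(s)\times I_l(s)$. This property does not depend on $w_z$. By \eqref{eq:spoil} and Markov's inequality, it fails with $\mu_s$-probability at most $C\lambda(J+1)\delta=o(1)$.

Let $\B$ be the set of layers $s\le Q^\lambda$ which contain a clean bottleneck. By \eqref{eq:palm}, the expected number of clean bottlenecks in $S_s$ is of order $1/\Lambda$. Given the other layers, the sites of $S_s$ are bottlenecks independently. So the expected number of pairs of bottlenecks in $S_s$ is at most $C/\Lambda^2$. It follows that
\begin{equation}\label{eq:B}
c/\Lambda\le\P(s\in\B)\le C/\Lambda .
\end{equation}

\emph{Choice of the scale.} Take $T$ uniform in $\{1,\dots,Q^\lambda\}$, and let $\E^*$ denote expectation conditioned on $T\in\B$. Let $\varrho_i$ be the density of $\B$ in the window of order $i$ containing $T$. Let $o_i$ be the fraction of the cells of that window which meet $\B$. Then $\varrho_0=1$, and $\E^*\varrho_\lambda^{-1}\le C\Lambda$ by \eqref{eq:B}.

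Given $\omega$ and the window of order $i$, a cell of density $\varrho$ contains $T$ with probability $\varrho/(Q\varrho_i)$. So the conditional mean of $\varrho_i/\varrho_{i-1}$ is $o_i$. By Jensen's inequality,
\[
\sum_{i=1}^\lambda\log\E^*o_i\ \ge\ \sum_{i=1}^\lambda\E^*\log\frac{\varrho_i}{\varrho_{i-1}}\ =\ \E^*\log\varrho_\lambda\ \ge\ -\log(C\Lambda).
\]
Hence there are an order $i$ and a deterministic layer $T$ with
\begin{equation}\label{eq:occ}
\E[\,o_i\mid T\in\B\,]\ge ce^{-A/200}.
\end{equation}
Our frame consists of $T$, $J$ and the window $I_0$ of order $i$ containing $T$.

\emph{Conclusion.} Let $\M'$ be the measure
\[
\Lambda\,\P(d\omega)\,\1\{b\text{ is a bottleneck}\}\,/\,|I_0|
\]
on triples with $b\in S_T$ and $k\in I_0$. Its total mass is at most $C$. Call $k$ \emph{enclosed} if its block contains points of $\B$ strictly on both sides of $k$. In each block, all but two of the cells meeting $\B$ consist of enclosed layers. So the enclosed layers fill at least a fraction $o_i-2/K$ of $I_0$. By \eqref{eq:B} and \eqref{eq:occ},
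\[
\M'(k\text{ is enclosed})\ge ce^{-A/200}.
\]

In each block meeting $\B$, choose clean bottlenecks $z_-$ and $z_+$ in its first and last layers from $\B$. Fix $l\le J$. For enclosed $k$, consider the fraction of $j\in I_l(k)$ such that $(k,j)$ is spoiled by $z_-$, $z_+$ or $b$. Its integral against $\M'$ is at most $C\delta$. For $z_\pm$ this follows from cleanliness, and for $b$ from \eqref{eq:spoil} and \eqref{eq:palm}. So, outside $\M'$-measure $C(\log n)^{-5}$, this fraction is at most $\frac14(\log n)^{-4}$ for every $l\le J$.

The block of $k$ fills at most a fraction $K^{-10}$ of $I_l(k)$. For every $j$ outside this block, the layer of $z_-$ or of $z_+$ lies strictly between $k$ and $j$. By Lemma~\ref{lem:rankone}, the property in the proposition therefore holds on a set of $\M'$-measure at least $ce^{-A/200}$. This property does not depend on $w_b$. By \eqref{eq:palm}, its $\M$-measure is at least $ce^{-A/200}\ge e^{-A/100}$.
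\end{proof}

\subsection{Leading sites}

Call a layer $j$ \emph{sharp} if $|\iota_j(\gamma_j)|\ge1/\Gamma$, $\|\iota_j\|_1\le\Gamma$, and
\begin{equation}\label{eq:gap}
\zeta_{\gamma_j}|\iota_j(\gamma_j)|\ge\zeta_u|\iota_j(u)|+\Gamma^{-6}\qquad\text{for all }u\ne\gamma_j .
\end{equation}

\begin{lemma}\label{lem:lead}
Under $\mu_T$, each layer is sharp with probability at least $1-C\delta$. For each $k\ne T$, the inequalities \eqref{eq:adm} hold with probability at least $1-Ce^{-A/60}$.
\end{lemma}

\begin{proof}
Layer $T$ is always sharp. Let $k\ne T$, condition on the weights outside $S_k$, and write $X_b=\sum_{v\in S_k}c_v(b)w_v$. In the notation of Lemma~\ref{lem:layer}, $\N_T=\|Y\|_1$ and $\iota_k(v)=c_v(b)w_v/X_b$. Put $\Sigma_b=\sum_v|c_v(b)|$, and let $h$ be small.

Outside probability $Ch^{1/20}$ we have $\N_T\ge h^{1/10}\Sigma$ and $\max_v\|c_vw_v\|_1\le h^{-9/10}\Sigma$. On this event $\pi(\omega,b)\le h^{-1/10}|X_b|/\Sigma$. By Lemma~\ref{lem:layer}(c), the part of it where $\max_v|\iota_k(v)|\le2h$ has measure at most $Ch^{1/10}$. The part where $|X_b|\le h\Sigma_b$ has measure at most $h^{9/10}$. So, outside $\mu_T$-probability $Ch^{1/20}$,
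\begin{equation}\label{eq:lead}
|\iota_k(\gamma_k)|\ge h,\qquad |w_{\gamma_k}|\ge h^2,\qquad \|c_{\gamma_k}w_{\gamma_k}\|_1\le\N_T/h .
\end{equation}

Take $h=e^{-A/3}$. Since $X_b(\omega')=X_b(\omega)\big(1+(R-1)\iota_k(\gamma_k)\big)$, the bounds \eqref{eq:lead} give
\[
|X_b(\omega')|\ge\tfrac12hR\,|X_b(\omega)|,\qquad \N_T(\omega')\le2R\,\N_T(\omega)/h .
\]
This implies \eqref{eq:adm}.

For sharpness, take $h=1/\Gamma$ in \eqref{eq:lead}. Next, by Lemma~\ref{lem:layer}(a),(b), outside probability $C\delta$ we have
\[
\sum_b\pi(\omega,b)\|\iota_k\|_1=\sum_v\|c_vw_v\|_1\big/\N_T\le\Gamma^{1/2}.
\]
By Markov's inequality, $\|\iota_k\|_1\le\Gamma$ outside probability $C\delta$.

If these two conditions hold and \eqref{eq:gap} fails, then two sites with $|\iota_k|\ge1/(3\Gamma)$ have values of $\zeta|\iota_k|$ within $\Gamma^{-6}$ of each other. There are at most $3\Gamma^2$ such sites. The marks are independent of $\iota_k$, so each pair has probability at most $6\Gamma^{-5}$. The total is at most $C/\Gamma$.
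\end{proof}

\begin{lemma}\label{lem:good}
If $k\ne T$, and the layers $k$ and $j$ are sharp and decoupled, then $j$ is good.
\end{lemma}

\begin{proof}
Let $P$ be a matrix of rank at most one with $\|\iota_{kj}-P\|_1\le3\Gamma^{-10}$. Its marginals $P_1,P_2$ and its total sum $\sigma$ are within $3\Gamma^{-10}$ of $\iota_k$, $\iota_j$ and $1$. Moreover $P=P_1\otimes P_2/\sigma$. By sharpness,
\[
\|\iota_{kj}-\iota_k\otimes\iota_j\|_1\le C\Gamma^{-8}.
\]
Hence $\iota_{kj}(\cdot,\gamma_j)/\iota_j(\gamma_j)$ is within $C\Gamma^{-7}$ of $\iota_k$. By \eqref{eq:gap} for layer $k$, the unique maximizer of $\zeta_v|\iota_{kj}(v,\gamma_j)|$ is $\gamma_k$.

The vector $\iota_j(\omega',b)$ is proportional to $\iota_j+(R-1)\iota_{kj}(\gamma_k,\cdot)$. Divide this by $1+(R-1)\iota_k(\gamma_k)$, whose modulus is at least $R/(2\Gamma)$. The result is within $C\Gamma^{-7}$ of $\iota_j$. By \eqref{eq:gap} for layer $j$, the leading site is unchanged.
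\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
Start from the set in Proposition~\ref{prop:dec}. Remove the triples for which $k=T$, or $k$ is not sharp, or \eqref{eq:adm} fails. Remove also those for which, for some $l\le J$, more than a fraction $\frac12(\log n)^{-4}$ of the layers in $I_l(k)$ are not sharp. By Lemma~\ref{lem:lead} and Markov's inequality, the measure removed is at most
\[
|I_0|^{-1}+Ce^{-A/60}+C(\log n)^{-5}.
\]
The remaining triples are admissible by Lemma~\ref{lem:good}. Their measure is at least $\frac12e^{-A/100}\ge3e^{-A}$.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} establishes the divergence of the variance in every dimension. Several related questions remain.

\begin{enumerate}
\item The predicted growth is a power of $n$, and we do not prove it. A single resonance can be hidden in at most $n$ layers, which limits this method to fluctuations of order $\log n$.

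\item Our lower bound on the probability tends to zero, although more slowly than any power of $1/\log n$. It forces every absolute moment to diverge, for every centring. It does not by itself exclude tightness of the centred variables.

\item Some bound on the width is necessary. Fix $n$, let $\rho$ be symmetric, and take a network of disjoint paths with unit coefficients. As their number tends to infinity, the normalized amplitude converges to a Cauchy law, for every $n$. It would be interesting to find the smallest width at which the fluctuations can stay bounded.

\item The same divergence is expected for the full Green function of the Anderson model in the localized regime. Our proof does not cover that case. It uses the fact that every path meets each layer exactly once, both in the single-layer estimates and in recovering the deepened site from a later label.
\end{enumerate}

\begin{thebibliography}{99}

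\bibitem{AGL} M. Aizenman, S. Goldstein, J. L. Lebowitz, Bounded fluctuations and translation symmetry breaking in one-dimensional particle systems, \emph{J. Stat. Phys.} 103 (2001).

\bibitem{AJJ} M. Aizenman, S. Jansen, P. Jung, Symmetry breaking in quasi-1D Coulomb systems, \emph{Ann. Henri Poincar\'e} 11 (2010).

\bibitem{AW} M. Aizenman, S. Warzel, Resonant delocalization for random Schr\"odinger operators on tree graphs, \emph{J. Eur. Math. Soc.} 15 (2013).

\bibitem{BC} E. Bates, S. Chatterjee, Fluctuation lower bounds in planar random growth models, arXiv:1810.03656.

\bibitem{Ben} G. Bennett, Probability inequalities for the sum of independent random variables, \emph{J. Amer. Statist. Assoc.} 57 (1962).

\bibitem{BGV} I. Binder, M. Goldstein, M. Voda, On fluctuations and localization length for the Anderson model on a strip, \emph{J. Spectr. Theory} 5 (2015).

\bibitem{Com} F. Comets, \emph{Directed Polymers in Random Environments}, Lecture Notes in Math. 2175, Springer, 2017.

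\bibitem{DES} B. Derrida, M. R. Evans, E. R. Speer, Mean field theory of directed polymers with random complex weights, \emph{Comm. Math. Phys.} 156 (1993).

\bibitem{DNPR} C. Dwork, M. Naor, T. Pitassi, G. N. Rothblum, Differential privacy under continual observation, \emph{Proc. STOC} (2010).

\bibitem{HS} M. Hochman, P. Shmerkin, Local entropy averages and projections of fractal measures, \emph{Ann. of Math.} 175 (2012).

\bibitem{MKSW} E. Medina, M. Kardar, Y. Shapir, X. R. Wang, Interference of directed paths in disordered systems, \emph{Phys. Rev. Lett.} 62 (1989).

\bibitem{MM} L. Medina-Espinosa, G. R. Moreno Flores, Directed polymers in complex-valued random environments on the tree, arXiv:2310.02209.

\bibitem{NP} C. M. Newman, M. S. T. Piza, Divergence of shape fluctuations in two dimensions, \emph{Ann. Probab.} 23 (1995).

\bibitem{NSS} V. L. Nguyen, B. Z. Spivak, B. I. Shklovskii, Tunnel hopping in disordered systems, \emph{Sov. Phys. JETP} 62 (1985).

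\bibitem{Pet} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975, Chapter III.

\bibitem{PRS} F. Pietracaprina, V. Ros, A. Scardicchio, The forward approximation as a mean field approximation for the Anderson and many body localization transitions, arXiv:1508.05097.

\bibitem{Piza} M. S. T. Piza, Directed polymers in a random environment: some results on fluctuations, \emph{J. Stat. Phys.} 89 (1997).

\bibitem{PSO} J. Prior, A. M. Somoza, M. Ortu\~no, Conductance distribution in two-dimensional localized systems, arXiv:0906.4188.

\bibitem{Sch} J. Schenker, Eigenvector localization for random band matrices with power law band width, \emph{Comm. Math. Phys.} 290 (2009).

\bibitem{SPO} A. M. Somoza, J. Prior, M. Ortu\~no, Conductance fluctuations in the localized regime, arXiv:cond-mat/0603796.

\end{thebibliography}

\end{document}
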